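\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\bar\delta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\title[The Full Scaling Law for the Cubic-to-Tetragonal Transformation]{The Full Scaling Law for the Cubic-to-Tetragonal Phase Transformation with Affine Displacement Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal energy of the singularly perturbed, geometrically linearized cubic-to-tetragonal phase transformation with affine data on the whole boundary of a bounded Lipschitz domain. If the datum is a mixture of the three variants with volume fractions $\theta_1\le\theta_2\le\theta_3$, and $\epsilon>0$ is the surface energy parameter, this energy is comparable to
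\[
\min\big\{\theta_2^2,\ \epsilon^{2/3}\theta_2^{2/3}+\epsilon^{1/2}\theta_1^{2/3}\theta_2^{7/12}\big\},
\]
with constants depending only on the domain. In particular, the $\epsilon^{1/2}$ lower bound of R\"uland and Tribuzio is optimal. The upper bound uses two crossing families of twinned bands. The lower bound rests on a four-point inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A shape-memory alloy undergoing a cubic-to-tetragonal transformation has three variants of martensite. To accommodate a prescribed boundary displacement it mixes them on a fine scale, which is set by the competition between elastic and surface energy. R\"uland and Tribuzio \cite{RT24} proved that in the geometrically linearized theory the energy is at least of order $\epsilon^{1/2}$ if the boundary datum involves all three variants. They attained this order on a particular cube after releasing the boundary condition on two faces. With data on the whole boundary their upper bound is $\epsilon^{2/5}$, and they expected the lower bound to be the sharp one.

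In this article we confirm this expectation for every bounded Lipschitz domain. We also find the optimal dependence on the datum, which requires a new lower bound. The result is a single scaling law for \emph{all} affine data and \emph{all} $\epsilon>0$.

\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $e(M):=\frac12(M+M^t)$. The stress-free strains form the set $K:=\{e^{(1)},e^{(2)},e^{(3)}\}$, where
\[
e^{(1)}:=\diag(-2,1,1),\qquad e^{(2)}:=\diag(1,-2,1),\qquad e^{(3)}:=\diag(1,1,-2),
\]
see \cite{B03}. We write $\chi\in BV(\Omega;K)$ as $\chi=\sum_j\chi_je^{(j)}$, with phase indicators $\chi_j\in\{0,1\}$ summing to one. Given $F\in\R^{3\times3}$, we call $(u,\chi)$ \emph{admissible} if $u-Fx\in H^1_0(\Omega;\R^3)$ and $\chi\in BV(\Omega;K)$. As in \cite{RT24}, we consider
\[
E_{el}(u,\chi):=\int_\Omega|e(\nabla u)-\chi|^2dx,\qquad E_{surf}(\chi):=|D\chi|(\Omega),
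\]
\[
\mathcal E_\epsilon(F):=\inf\big\{E_{el}(u,\chi)+\epsilon E_{surf}(\chi):\ (u,\chi)\text{ admissible}\big\}.
\]
Every $F\in\conv K$ has a unique representation
\begin{equation}\label{eq:theta}
F=\theta_1e^{(1)}+\theta_2e^{(2)}+\theta_3e^{(3)},\qquad\theta_j\ge0,\qquad\theta_1+\theta_2+\theta_3=1.
\end{equation}
A permutation of the coordinate axes permutes the wells and replaces $\Omega$ by a congruent domain. We may therefore assume throughout that
\begin{equation}\label{eq:order}
\theta_1\le\theta_2\le\theta_3.
\end{equation}
Then $\theta_2$ is comparable to the distance from $F$ to the wells. Likewise, $\theta_1$ is comparable to the distance from $F$ to the edges of the triangle $\conv K$, which consist of the laminates of order at most one.

\subsection{The scaling law}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. There is $C=C(\Omega)>1$ such that for all $\epsilon>0$ and all $F$ as in \eqref{eq:theta}, \eqref{eq:order},
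\[
C^{-1}\mathfrak s(\epsilon,F)\le\mathcal E_\epsilon(F)\le C\,\mathfrak s(\epsilon,F),\qquad
\mathfrak s(\epsilon,F):=\min\Big\{\theta_2^2,\ \epsilon^{\frac23}\theta_2^{\frac23}+\epsilon^{\frac12}\theta_1^{\frac23}\theta_2^{\frac7{12}}\Big\}.
\]
In particular, for austenite data, $C^{-1}\epsilon^{1/2}\le\mathcal E_\epsilon(0)\le C\epsilon^{1/2}$ for $\epsilon\in(0,1)$, after enlarging $C$.
\end{thm}

For $\theta_2>0$ there are three regimes:
\begin{equation}\label{eq:regimes}
\mathfrak s(\epsilon,F)\sim
\begin{cases}
\theta_2^2&\text{if }\theta_2^2\le\epsilon,\\[2pt]
\epsilon^{2/3}\theta_2^{2/3}&\text{if }\theta_1^4\theta_2^{-1/2}\le\epsilon\le\theta_2^2,\\[2pt]
\epsilon^{1/2}\theta_1^{2/3}\theta_2^{7/12}&\text{if }\epsilon\le\theta_1^4\theta_2^{-1/2}.
\end{cases}
\end{equation}
So the order of lamination of $F$ fixes the exponent as $\epsilon\to0$, but a datum of second order costs no more than one of first order until $\epsilon$ drops below $\theta_1^4\theta_2^{-1/2}$. The theorem concerns the size of the energy. It does not identify a limiting constant or the shape of minimizers.

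All other affine data reduce to this case.

\begin{cor}\label{cor:all}
Let $F\in\R^{3\times3}$ and let $\bar F$ be the point of $\conv K$ closest to $e(F)$. With $C$ as in Theorem \ref{thm:main}, for all $\epsilon>0$,
\[
C^{-1}\mathfrak s(\epsilon,\bar F)\le\mathcal E_\epsilon(F)-|\Omega|\,|e(F)-\bar F|^2\le C\,\mathfrak s(\epsilon,\bar F).
\]
\end{cor}

\subsection{Lower bounds}
The lower bound follows from two inequalities in which $\epsilon$ does not appear.

\begin{thm}\label{thm:lower}
There is $c=c(\Omega)>0$ such that the following holds for all $F$ as in \eqref{eq:theta}, \eqref{eq:order} and all admissible $(u,\chi)$.
\begin{itemize}
\item[(i)] If $E_{el}(u,\chi)\le c\,\theta_2^2$, then $E_{el}(u,\chi)^{1/2}E_{surf}(\chi)\ge c\,\theta_2$.
\item[(ii)] If $E_{el}(u,\chi)\le c\,\theta_1^2$, then $E_{el}(u,\chi)\,E_{surf}(\chi)\ge c\,\theta_1^{4/3}\theta_2^{7/6}$.
\end{itemize}
\end{thm}

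Part (i) is an estimate of Kohn--M\"uller type, and part (ii) is the new one. Its proof does not use the trilinear quantity of \cite{KKO13,RT24}. The idea is that at low elastic energy $\chi_1+\chi_2$ is, on horizontal planes, nearly the sum of a function of $x_1$ and a function of $x_2$. Since $\chi_1+\chi_2\le1$, a plate of variant 1 cannot cross a plate of variant 2 unless one of them is diluted first. We estimate the cost of both ways of doing so.

\subsection{Upper bounds}
The upper bound follows from two constructions. In both, $\alpha$ is the amplitude of $u-Fx$ on the coarsest scale.

\begin{thm}\label{thm:upper}
There is $C=C(\Omega)>1$ such that the following holds for all $\epsilon>0$ and all $F$ as in \eqref{eq:theta}, \eqref{eq:order}.
\begin{itemize}
\item[(i)] For $0<\alpha\le\theta_2$ there is an admissible pair with $u$ Lipschitz, $\chi_1=0$ and
\[
E_{el}(u,\chi)+\epsilon E_{surf}(\chi)\le C\Big(\theta_1^2+\alpha^2+\frac{\epsilon\theta_2}{\alpha}\Big).
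\]
\item[(ii)] For $0<\alpha\le\theta_1$ there is an admissible pair with $u$ Lipschitz and
\[
E_{el}(u,\chi)+\epsilon E_{surf}(\chi)\le C\Big(\alpha^2+\frac{\epsilon\theta_2}{\alpha}+\Big(\frac\epsilon\alpha\Big)^{\frac23}\theta_1^{\frac89}\theta_2^{\frac79}\Big).
\]
\end{itemize}
\end{thm}

Part (i) is a branched simple laminate. In part (ii) the two minority variants are confined to two crossing families of twinned bands. A formal computation (Section \ref{sec:features}) assigns the cost $(\epsilon\theta_1\theta_2)^{1/2}$ to the usual laminate within a laminate. This has the right power of $\epsilon$, but it is too large by the factor $(\theta_1^2\theta_2)^{-1/12}$.

\subsection{Relation to the results in the literature}
The closest earlier work is \cite{RT24}. Its Theorems 1 and 2 give the lower bounds $\epsilon^{1/2}$ and $\epsilon^{2/3}$ with $F$-dependent constants, and its Section 4 contains the upper bounds recalled above. It extends the analysis of models without gauge invariance in \cite{RT23}. Doubly branched constructions also occur in compliance minimization \cite{KW16}. Machill and R\"uland \cite{MR25} treat wells of staircase type in linearized elasticity, with upper bounds in special geometries. For their wells they leave open the optimal dependence on the distance of the datum to the laminates of lower order.

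Branching, and the slicing argument behind Theorem \ref{thm:lower}(i), go back to Kohn and M\"uller \cite{KM92,KM94}. For two variants the dependence on a small volume fraction is well understood, see \cite{C06,Z14,CZ16,CDMZ20}. The terms $\theta_2^2$ and $(\epsilon\theta_2)^{2/3}$ are familiar from these works, as is the idea of collecting thin plates into groups. Conti and Misiats \cite{CM26} study two variants in general domains and let the distance to the boundary govern the refinement, as we do here. Excess energies as in Corollary \ref{cor:all} are studied for two wells in \cite{PF25}.

For the three-well problem, Dolzmann and M\"uller \cite{DM95} decomposed stress-free strains into six plane waves. Capella and Otto \cite{CO09,CO12} made this rigidity quantitative, and Kn\"upfer, Kohn and Otto \cite{KKO13} determined the nucleation barrier. The wave structure and the use of the space diagonals are taken from this line of work. Lemma \ref{lem:fourier} is a variant of the coercivity estimates found there. The coarse pattern in Theorem \ref{thm:upper}(ii) is, away from its refinement, a \emph{planar checkerboard} from Simon's classification \cite{S21} of macroscopic mixtures of twins. Our contribution on this side is to branch that pattern, to select its parameters and to prove that the resulting energy is optimal.

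\subsection{Outline of the article}
Section \ref{sec:not} fixes the notation. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower} and Theorem \ref{thm:upper} in Section \ref{sec:upper}. Theorem \ref{thm:main} and Corollary \ref{cor:all} are deduced in Section \ref{sec:conclusion}.

\section{Notation and Preliminaries}\label{sec:not}

Constants $c$, $C$ and those implicit in $\lesssim$ depend only on $\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, $\hat g$ for the unitary Fourier transform and $e_1,e_2,e_3$ for the standard basis. Matrices carry the Frobenius norm. By \eqref{eq:order}, $\theta_3\ge\frac13$ and $\theta_2\le\frac12$.

For an admissible pair we set, in $\Omega$,
\[
v:=-\tfrac13(u-Fx),\qquad f_j:=\chi_j-\theta_j,\qquad f:=\diag(f_1,f_2,f_3),\qquad\sigma:=e(\nabla v)-f,
\]
and we extend these functions by zero. Then $v\in H^1(\R^3;\R^3)$, $f_1+f_2+f_3=0$ and $\chi-F=-3f$ in $\Omega$. With
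\[
U:=\|\sigma\|,\qquad P:=\sum_{j=1}^3|D\chi_j|(\Omega),
\]
we have
\begin{equation}\label{eq:UP}
E_{el}(u,\chi)=9U^2,\qquad P\le E_{surf}(\chi)\le3P.
\end{equation}

Fix a cube $Q$ with sides parallel to the axes and of length $r_0\le1$ such that, writing $Q_n:=Q+[-nr_0,nr_0]^3$, we have $Q_{10}\subset\Omega$. For $\ell\in\R$ define the line averages
\[
M_j^\ell g(x):=\int_0^1g(x+t\ell e_j)\,dt.
\]
They are contractions on $L^1(\R^3)$ and $L^2(\R^3)$. The symbol of $M_j^\ell$ is $m(\ell k_j)$, where $m(t):=(e^{it}-1)/(it)$ satisfies
\begin{equation}\label{eq:m}
|m(t)|\le\min\{1,2/|t|\},\qquad|m'(t)|\le2/|t|,\qquad|1-m(t)|\le|t|/2.
\end{equation}
If $g\in BV(\Omega;\{0,1\})$ and $0<\ell\le r_0$, then
\begin{equation}\label{eq:slice}
\big|\{x\in Q_5:\ M_j^\ell g(x)\ne g(x)\}\big|\le\ell\,|Dg|(\Omega).
\end{equation}
Indeed, on a line parallel to $e_j$ each jump of $g$ affects a set of length at most $\ell$, and the number of jumps integrates to $|D_jg|(\Omega)$, see \cite[Section 3.11]{AFP00}.

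Finally, let $\delta(x):=\min\{1,\dist(x,\R^3\setminus\Omega)\}$. As $\Omega$ is bounded and Lipschitz,
\begin{equation}\label{eq:layer}
|\{x\in\Omega:\delta(x)<t\}|\lesssim t\quad\text{for }t>0,\qquad\text{and hence}\qquad\int_\Omega\delta^{-2/3}dx\lesssim1.
\end{equation}
This is the only regularity of $\p\Omega$ that we use.

\section{The Lower Bound: A Four-Point Inequality}\label{sec:lower}

Throughout this section $(u,\chi)$ is admissible and $\theta_2>0$; for $\theta_2=0$ Theorem \ref{thm:lower} is trivial.

\subsection{The elastic energy}
Consider the space diagonals
\[
\omega_0=(1,1,1),\quad\omega_1=(1,-1,-1),\quad\omega_2=(-1,1,-1),\quad\omega_3=(-1,-1,1).
\]
Since $f$ is diagonal and trace free,
\begin{equation}\label{eq:diag}
(\omega_a\cdot\nabla)(\omega_a\cdot v)=\omega_a\cdot\sigma\omega_a,\qquad a\in\{0,1,2,3\}.
\end{equation}

\begin{lem}\label{lem:lines}
We have $0<U$ and $\|v\|\lesssim U$. For $0<h\le r_0$ and $j\in\{1,2,3\}$,
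\begin{equation}\label{eq:lines}
\|M_j^h\chi_j-\theta_j\|_{L^2(Q)}\lesssim U/h.
\end{equation}
Moreover, there is $c_0>0$ such that $|Q\cap\{\chi_3=1\}|\ge\frac14|Q|$ whenever $U\le c_0$.
\end{lem}

\begin{proof}
By \eqref{eq:diag} and Poincar\'e's inequality on lines parallel to $\omega_a$, we have $\|\omega_a\cdot v\|\lesssim U$. The $\omega_a$ span $\R^3$, so $\|v\|\lesssim U$. If $U=0$, then $v=0$ and $f=0$, which is impossible because $0<\theta_2<1$. Averaging $\p_jv_j=f_j+\sigma_{jj}$ gives
\begin{equation}\label{eq:avg}
M_j^hf_j=h^{-1}\big(v_j(\cdot+he_j)-v_j\big)-M_j^h\sigma_{jj},
\end{equation}
and \eqref{eq:lines} follows. Finally, $|\int_Q(M_3^h\chi_3-\chi_3)|\le hr_0^2$, so that $|\int_Q(\chi_3-\theta_3)|\lesssim h+U/h$. Take $h=U^{1/2}$ and recall that $\theta_3\ge\frac13$.
\end{proof}

\begin{lem}\label{lem:fourier}
For almost every $k\in\R^3$,
\begin{align}
\min\{|k_2|,|k_2+k_1|,|k_2-k_1|\}\,|\hat v_1|&\le3|\hat\sigma|,\label{eq:F1}\\
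\min\{|k_1|,|k_2|\}\,|\hat f_3|&\le7\max\{|k_1|,|k_2|\}\,|\hat\sigma|.\label{eq:F2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:diag}, $|\omega_a\cdot k|\,|\omega_a\cdot\hat v|\le3|\hat\sigma|$ for every $a$.

Since $2e_1=\omega_0+\omega_1=-(\omega_2+\omega_3)$, there are $a\in\{0,1\}$ and $b\in\{2,3\}$ with $|\hat v_1|\le|\omega_a\cdot\hat v|$ and $|\hat v_1|\le|\omega_b\cdot\hat v|$. Hence $|(\omega_a\pm\omega_b)\cdot k|\,|\hat v_1|\le6|\hat\sigma|$ for both signs. For each of the four possible pairs, one of the vectors $\omega_a\pm\omega_b$ is, up to sign, $2e_2$, $2(e_2+e_1)$ or $2(e_2-e_1)$. This proves \eqref{eq:F1}.

Similarly, $2e_3=\omega_0+\omega_3=-(\omega_1+\omega_2)$ yields $a\in\{0,3\}$ and $b\in\{1,2\}$ with $|(\omega_a\pm\omega_b)\cdot k|\,|\hat v_3|\le6|\hat\sigma|$. Up to sign, the two vectors $\omega_a\pm\omega_b$ are now $2e_j$ and one of $2(e_l\pm e_3)$, where $\{j,l\}=\{1,2\}$. Thus $|k_j||\hat v_3|\le3|\hat\sigma|$ and $|k_3||\hat v_3|\le|k_l||\hat v_3|+3|\hat\sigma|$. As $\hat f_3=ik_3\hat v_3-\hat\sigma_{33}$, we obtain $|k_j||\hat f_3|\le(3|k_l|+4|k_j|)|\hat\sigma|$, which implies \eqref{eq:F2}.
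\end{proof}

\subsection{Averages over rectangles}
Given $0<\ell_1\le\ell_2\le r_0$, we set
\[
\rho:=\chi_1+\chi_2=1-\chi_3,\qquad G:=M_1^{\ell_1}M_2^{\ell_2}\rho,\qquad I:=M_1^{\ell_1}\chi_1.
\]
Note that $0\le G\le1$. The first lemma splits $G$ into two waves.

\begin{lem}\label{lem:split}
There are real-valued $G_1,G_2\in L^2(\R^3)$ with $G=\theta_1+\theta_2+G_1+G_2$ in $Q_5$ and
\[
\|\p_2G_1\|\le14\,U/\ell_1,\qquad\|\p_1G_2\|\le14\,U/\ell_2.
\]
\end{lem}

\begin{proof}
In $\Omega$ we have $\rho=\theta_1+\theta_2-f_3$. Let $\hat G_1$ and $\hat G_2$ be the restrictions of $-m(\ell_1k_1)m(\ell_2k_2)\hat f_3$ to $\{|k_2|\le|k_1|\}$ and to its complement. By \eqref{eq:m} and \eqref{eq:F2}, on the first set
\[
|k_2\hat G_1|\le\frac{2|k_2|}{\ell_1|k_1|}|\hat f_3|\le\frac{14}{\ell_1}|\hat\sigma|.
\]
The estimate for $G_2$ is symmetric.
\end{proof}

The second lemma shows that a concentration of variant 1 on a short segment is visible in $G$. The difficulty is that $\chi_1$ also contains diagonal waves, which come from twins between variants 1 and 2 and are averaged out on a long rectangle.

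\begin{lem}\label{lem:segment}
There is $R\ge0$ with $\|R\|\lesssim(\ell_2/\ell_1)U$ such that
\[
I\le4G+3M_1^{\ell_2}G+3M_1^{-\ell_2}G+R\qquad\text{a.e.\ in }Q_5.
\]
\end{lem}

\begin{proof}
\emph{Step 1: A difference identity.}
For $0<t<\ell_2/3$ let $Xg:=g(\cdot+te_1)$, $Yg:=g(\cdot+te_2)$ and
\[
T_t:=(Y-1)(Y-X)(Y-X^{-1})=Y^3-(1+X+X^{-1})Y^2+(1+X+X^{-1})Y-1.
\]
The symbol of $T_t$ is bounded by $8$ and by $4t\min\{|k_2|,|k_2+k_1|,|k_2-k_1|\}$. By \eqref{eq:avg} and \eqref{eq:F1},
\[
\|T_tM_1^{\ell_1}f_1\|\le(24t/\ell_1+8)U\lesssim(\ell_2/\ell_1)U.
\]
Since $T_t$ annihilates constants, $T_tI=T_tM_1^{\ell_1}f_1$ in $Q_5$. Put $J:=M_1^{\ell_1}\rho$. From $0\le I\le J$ we infer
\[
I\le Y^3J+(1+X+X^{-1})YJ+|T_tM_1^{\ell_1}f_1|\qquad\text{in }Q_5.
\]
We average over $t\in(0,\ell_2/3)$ and use $J\ge0$ to enlarge the range of integration. This gives
\[
I\le4G+3G^++3G^-+R_0,\qquad G^\pm(x):=\int_0^1J\big(x+t\ell_2(e_2\pm e_1)\big)dt,
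\]
with $\|R_0\|\lesssim(\ell_2/\ell_1)U$.

\emph{Step 2: The diagonal averages.}
Let $\mu(a,b):=m(a+b)-m(a)m(b)$. In $Q_5$, the difference $G^\pm-M_1^{\pm\ell_2}G$ coincides with the function whose Fourier transform is
\[
-m(\ell_1k_1)\,\mu(\pm\ell_2k_1,\ell_2k_2)\,\hat f_3.
\]
We claim that $|\mu(a,b)|\le5|a|/|b|$ for $|a|\le|b|$. If $|a|>|b|/2$, this follows from $|\mu|\le2$. Otherwise \eqref{eq:m} gives $|m(a+b)-m(b)|\le4|a|/|b|$ and $|(1-m(a))m(b)|\le|a|/|b|$, which proves the claim. As $\mu$ is symmetric, \eqref{eq:F2} shows that the above function has norm at most $35U$. Together with Step 1 this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
By \eqref{eq:UP} it suffices to prove the statements with $U^2$ and $P$ in place of $E_{el}$ and $E_{surf}$.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $U\le c\theta_2$ with $c\le c_0$, and let $h:=\min\{r_0,|Q|/(8P)\}$. By Lemma \ref{lem:lines} and \eqref{eq:slice}, we have $M_2^h\chi_2=0$ on a subset of $Q$ of measure at least $|Q|/8$. Hence \eqref{eq:lines} gives $\theta_2\lesssim U/h$. For small $c$ this excludes $h=r_0$. Therefore
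\begin{equation}\label{eq:first}
UP\ge c_1\theta_2
\end{equation}
with $c_1=c_1(\Omega)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
We may assume $\theta_1>0$. The proof has four steps.

\emph{Step 1: Choice of the scales.}
Let $\eta\in(0,1)$ with $\eta^2\le c_1$ be a small constant, to be fixed in Step 2 in terms of $\Omega$ only. Assume $U\le c\theta_1$, where $c\le\min\{c_0,\eta r_0\}$ is so small that \eqref{eq:first} holds. Define
\[
\phi:=\frac12\Big(\frac{\theta_1}{\theta_2}\Big)^{\frac13},\qquad\gamma:=\frac\phi{80},\qquad h_j:=\frac U{\eta\theta_j}\quad(j=1,2),\qquad\ell_2:=\frac{\eta\theta_2}P,\qquad\ell_1:=\phi^2\ell_2.
\]
By \eqref{eq:first}, $\ell_1\le\ell_2\le h_2\le h_1\le r_0$. With $G_1,G_2$ from Lemma \ref{lem:split} we set
\[
R_1(x):=\int_0^{h_2}|\p_2G_1|(x+te_2)\,dt,\qquad R_2(x):=\int_{-2h_1}^{2h_1}|\p_1G_2|(x+se_1)\,ds.
\]
Then
\begin{equation}\label{eq:R12}
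\|R_1\|\lesssim\frac{h_2U}{\ell_1}=\frac{U^2P}{\eta^2\phi^2\theta_2^2},\qquad
\|R_2\|\lesssim\frac{h_1U}{\ell_2}=\frac{U^2P}{\eta^2\theta_1\theta_2}.
\end{equation}
If $\|R_2\|^2\ge\eta\gamma^2\theta_2$, then $U^2P\gtrsim\eta^{5/2}\phi\,\theta_1\theta_2^{3/2}=\frac12\eta^{5/2}\theta_1^{4/3}\theta_2^{7/6}$, and we are done. From now on we assume
\begin{equation}\label{eq:R2small}
\|R_2\|^2<\eta\gamma^2\theta_2.
\end{equation}

\emph{Step 2: Good base points.}
Let
\[
Z:=\{x\in Q_1:\ |G(x)-\rho(x)|>\gamma\ \text{ or }\ R_2(x)>\gamma\}.
\]
Write $G-\rho=(M_2^{\ell_2}\rho-\rho)+M_2^{\ell_2}(M_1^{\ell_1}\rho-\rho)$. By \eqref{eq:slice}, the first term vanishes in $Q_1$ outside a set of measure $P\ell_2$, and the second has $L^1(Q_1)$ norm at most $P\ell_1$. Together with \eqref{eq:R2small} this gives
\[
|Z|\le P\ell_2+P\ell_1/\gamma+\eta\theta_2\le42\,\eta\theta_2.
\]
Next we split $Q_1\cap\{\chi_1=1\}$ into its thick part $W$, on which $M_1^{\phi\ell_1}\chi_1=1$, and the remainder $W'$. By \eqref{eq:slice}, $|W'|\le P\phi\ell_1=\eta\theta_1/8$.

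We call $x\in Q$ \emph{good} if $\chi_3(x)=1$, $x\notin Z$ and
\[
M_1^{h_1}\chi_1(x)\ge\frac{\theta_1}2,\quad M_1^{h_1}\one_{W'}(x)\le\frac{\theta_1}4,\quad M_2^{h_2}\chi_2(x)\ge\frac{\theta_2}2,\quad M_2^{h_2}\one_Z(x)\le\frac{\theta_2}4.
\]
By \eqref{eq:lines}, the bounds on $|Z|$ and $|W'|$ and Chebyshev's inequality, each condition other than $\chi_3(x)=1$ fails on a set of measure at most $C\eta$. In view of Lemma \ref{lem:lines}, we can fix $\eta=\eta(\Omega)$ so that the good points have measure at least $|Q|/8$.

\emph{Step 3: The four-point inequality.}
By Lemma \ref{lem:split}, for almost every $(x,s,t)\in Q\times(-2h_1,2h_1)\times(0,h_2)$,
\begin{multline*}
\big|G(x+se_1+te_2)-G(x+se_1)-G(x+te_2)+G(x)\big|\\
\le R_1(x)+R_1(x+se_1)+R_2(x)+R_2(x+te_2).
\end{multline*}
Let $x$ be good. Then $G(x)\le\gamma$ and $R_2(x)\le\gamma$. For a set of $t\in(0,h_2)$ of positive measure we have $\chi_2(x+te_2)=1$ and $x+te_2\notin Z$, so that $G(x+te_2)\ge1-\gamma$ and $R_2(x+te_2)\le\gamma$. We use such a $t$ together with $G(x+se_1+te_2)\le1$. By Fubini's theorem, for almost every good $x$,
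\[
G(x+se_1)\le4\gamma+R_1(x)+R_1(x+se_1)\qquad\text{for a.e.\ }s\in(-2h_1,2h_1).
\]
Since $40\gamma=\phi/2$, Lemma \ref{lem:segment} now yields
\begin{equation}\label{eq:dilute}
I(x+se_1)\le\frac\phi2+10R_1(x)+R^*(x+se_1)\qquad\text{for a.e.\ }s\in(-\ell_1,h_1).
\end{equation}
Here $R^*:=4R_1+3M_1^{\ell_2}R_1+3M_1^{-\ell_2}R_1+R$, and $\|R^*\|\lesssim h_2U/\ell_1$ because $\ell_2\le h_2$.

\emph{Step 4: Variant 1 is not dilute.}
Fix a good $x$, and write $I(s):=I(x+se_1)$ and $W_x:=\{s_0\in(0,h_1):x+s_0e_1\in W\}$. Then $|W_x|\ge\theta_1h_1/4$. If $s_0\in W_x$ and $s_0-(1-\phi)\ell_1<s<s_0$, then $(s,s+\ell_1)$ contains $(s_0,s_0+\phi\ell_1)$, and hence $I(s)\ge\phi$. Inserting the definition of $I$ and exchanging the integrals, we obtain
\[
\int_{-\ell_1}^{h_1}I\,\one_{\{I\ge\phi\}}\,ds\ge\frac1{\ell_1}\int_{W_x}\int_{s_0-\ell_1}^{s_0}\one_{\{I(s)\ge\phi\}}\,ds\,ds_0\ge(1-\phi)|W_x|\ge\frac{\theta_1h_1}8.
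\]
Where $I\ge\phi$ we have $(I-\phi/2)^2\ge\phi I/4$. So \eqref{eq:dilute} implies
\[
\frac{\phi\theta_1h_1}{32}\le\int_{-\ell_1}^{h_1}\big(10R_1(x)+R^*(x+se_1)\big)^2ds.
\]
Integration over the good points gives $\phi\theta_1\lesssim\|R_1\|^2+\|R^*\|^2\lesssim(h_2U/\ell_1)^2$. By \eqref{eq:R12},
\[
U^2P\gtrsim\phi^{5/2}\theta_1^{1/2}\theta_2^2=2^{-5/2}\theta_1^{4/3}\theta_2^{7/6}.\qedhere
\]
\end{proof}

\section{Upper-Bound Constructions: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Features of the construction}\label{sec:features}
This subsection is motivation only and is not used in the proofs. We take two families of bands $S_1$ and $S_2$, with normals $e_1-e_3$ and $e_2-e_3$ and periods $\alpha/\theta_1$ and $\alpha/\theta_2$. Variant 1 has density $\phi$ in $S_1$, and variant 2 has density $1-\phi$ in $S_2$. The local volume fractions are:
\[
\begin{array}{c|c|c|c}
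S_1\setminus S_2&S_2\setminus S_1&S_1\cap S_2&\text{elsewhere}\\\hline
(\phi,0,1-\phi)&(0,1-\phi,\phi)&(\phi,1-\phi,0)&(0,0,1)
\end{array}
\]
These four states are compatible, and each involves at most two variants. In $S_1\setminus S_2$ and $S_2\setminus S_1$ the twins run parallel to the band, so they need to refine only where the other family crosses.

Twins of minority fraction $\phi$ and length $H$ cost $(\phi\epsilon/H)^{2/3}$ per unit volume. For $\phi\le\frac12$ the twins therefore contribute
\[
\Big(\frac\epsilon\alpha\Big)^{\frac23}\Big(\phi^{-\frac13}\theta_1\theta_2^{\frac23}+\phi^{\frac23}\theta_1^{\frac23}\theta_2\Big),
\]
while refining the bands towards $\p\Omega$ costs $\alpha^2$. For $\phi=\theta_1$ the family $S_1$ fills the domain and we recover a second order laminate, with total cost $(\epsilon\theta_1\theta_2)^{1/2}$ for the best $\alpha$. The optimal choice is instead $\phi\sim(\theta_1/\theta_2)^{1/3}$, the value that also appeared in the lower bound.

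To avoid subdividing $\Omega$, we insert a variable local period into one-dimensional profiles and average over their translations.

\subsection{One-dimensional profiles}
Let $\lambda\in(0,1)$ and $\tau\in(0,1]$. Let $h\in\{1,\frac12,\frac14,\dots\}$ be such that $h/2<\tau\le h$, and set
\[
A_\lambda(\tau):=h\Z+\Big([0,\lambda\tau)\cup\big[\lambda\tau+\tfrac{1-\lambda}2h,\tfrac{1+\lambda}2h\big)\Big),\qquad
\Psi_\lambda(s,\tau):=\int_0^s\big(\one_{A_\lambda(\tau)}-\lambda\big)\,ds'.
\]
As $\tau$ decreases from $h$ to $h/2$, the first interval passes half of its length to the second one, which is initially empty. In the limit we obtain $A_\lambda(h/2)$. The endpoints of the intervals trace out straight segments in the $(s,\tau)$-plane, with $|ds/d\tau|\le\lambda$. Let $r_\lambda(s,\tau)$ be the distance from $(s,\tau)$ to the union of these segments. Then $\one_{A_\lambda(\tau)}(s)$ is locally constant on $\{r_\lambda>0\}$. All these objects are $1$-periodic in $s$.

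\begin{lem}\label{lem:profile}
In each unit period, $A_\lambda(\tau)$ has measure $\lambda$ and at most $4/\tau$ boundary points. Moreover,
\[
0\le\Psi_\lambda\le\lambda\tau,\qquad|\Psi_\lambda(s,\tau)-\Psi_\lambda(s,\tau')|\le\lambda|\tau-\tau'|,\qquad r_\lambda\le\tau,\qquad\int_0^1r_\lambda(s,\tau)^{-\frac23}ds\lesssim\tau^{-\frac23}.
\]
\end{lem}

\begin{proof}
The first sentence and $r_\lambda\le h/2\le\tau$ follow from the definition. On the two intervals and two gaps in $[0,h)$, the function $\Psi_\lambda$ equals, in order, $(1-\lambda)s$, $\lambda(\tau-s)$, $(1-\lambda)(s-h/2)$ and $\lambda(h-s)$. It is also continuous across dyadic values of $\tau$. This gives both bounds on $\Psi_\lambda$.

For $t<\tau/4$, only $C/\tau$ segments per period come within distance $t$ of the line at height $\tau$. Each does so on an interval of length at most $Ct$. Hence $|\{s\in(0,1):r_\lambda(s,\tau)<t\}|\lesssim t/\tau$, which is trivially true for $t\ge\tau/4$ as well. The last estimate follows by integration.
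\end{proof}

Next we fill the intervals of $A_\lambda(\tau)$ with a finer profile.

\begin{lem}\label{lem:twoscale}
Fix $\lambda,\phi\in(0,1)$. For $\tau,\nu\in(0,1]$ there are a $1$-periodic set $B_\lambda(\tau,\nu)\subset A_\lambda(\tau)$, with at most $C(1/\tau+\lambda/\nu)$ boundary points per period, and a $1$-periodic Lipschitz function $\Xi_\lambda(\cdot,\tau,\nu)$, vanishing at $0$ and outside $A_\lambda(\tau)$, such that
\[
\p_s\Xi_\lambda=\one_{B_\lambda(\tau,\nu)}-\phi\one_{A_\lambda(\tau)},\qquad0\le\Xi_\lambda\le\phi\nu,
\]
\[
|\Xi_\lambda(s,\tau,\nu)-\Xi_\lambda(s,\tau',\nu')|\le\lambda|\tau-\tau'|+\phi|\nu-\nu'|.
\]
\end{lem}

\begin{proof}
On each interval $[a,b)$ of $A_\lambda(\tau)$ put $\Theta(s,\tau):=\min\{(1-\phi)(s-a),\phi(b-s)\}$, and put $\Theta:=0$ elsewhere. The endpoints move with speed at most $\lambda$, and new intervals start with length zero. So $\Theta$ is $\lambda$-Lipschitz in $\tau$. Define
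\[
\Xi_\lambda(s,\tau,\nu):=\min\{\Psi_\phi(s,\nu),\Theta(s,\tau)\}.
\]
The two inequalities follow from Lemma \ref{lem:profile}. On $[a,b)$, the function $\Xi_\lambda$ is a minimum of piecewise affine functions with slopes $1-\phi$ and $-\phi$. It thus has only these slopes, and at most $C(1+(b-a)/\nu)$ affine pieces. Let $B_\lambda(\tau,\nu)$ be the set where its right derivative is $1-\phi$, and sum the number of pieces over the intervals.
\end{proof}

The surface energy will be estimated by means of the following observation.

\begin{lem}\label{lem:shift}
Let $A,A'\subset\R$ be $1$-periodic, each with at most $N\ge1$ boundary points per period. Assume that $|\int_0^s(\one_A-\one_{A'})|\le\kappa$ for $s\in[0,1]$. If $\xi$ is uniformly distributed on $(0,1)$, then for all $b,b'\in\R$,
\[
\Prob\big(\one_A(b+\xi)\ne\one_{A'}(b'+\xi)\big)\le N\big(|b-b'|+6\kappa\big).
\]
\end{lem}

\begin{proof}
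Replacing $b$ by $b'$ in $\one_A(b+\xi)$ changes the value with probability at most $N|b-b'|$. Further, $(0,1)$ splits into at most $2N+1$ intervals on which $\one_A-\one_{A'}$ is constant. Those on which it does not vanish have length at most $2\kappa$.
\end{proof}

\subsection{First level: the bands}\label{sec:bands}
We turn to Theorem \ref{thm:upper}(ii), so $0<\alpha\le\theta_1$. Set
\[
n_1:=e_1-e_3,\quad n_2:=e_2-e_3,\quad n_0:=e_1-e_2,\qquad a_1:=e_1+e_3,\quad a_2:=e_2+e_3,\quad a_0:=e_1+e_2.
\]
Then
\begin{equation}\label{eq:twins}
e(a_1\otimes n_1)=\diag(1,0,-1),\quad e(a_2\otimes n_2)=\diag(0,1,-1),\quad e(a_0\otimes n_0)=\diag(1,-1,0).
\end{equation}
Let $\phi:=\frac12(\theta_1/\theta_2)^{1/3}$, $\phi_1:=\phi$ and $\phi_2:=1-\phi$. For $i\in\{1,2\}$ define the volume fraction, the period and the width of the bands by
\[
\lambda_i:=\theta_i/\phi_i,\qquad H_i:=\alpha/\theta_i,\qquad w_i:=\lambda_iH_i=\alpha/\phi_i.
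\]
Put $H_0:=1$, $w_0:=0$ and $w:=w_1$. Since $0<\theta_1\le\theta_2<\frac12$ and $\phi^3=\theta_1/(8\theta_2)$, we have for $i\in\{1,2\}$
\begin{equation}\label{eq:par}
\lambda_i\le2\theta_2<1,\qquad H_2\le H_1\le1,\qquad w_2\le w\le1,\qquad\lambda_iw_i^2\le4\alpha^2,\qquad\theta_2w^3\le2\alpha^2.
\end{equation}
For the last two bounds note that $\lambda_1w_1^2=8\theta_2\alpha^2$ and $\theta_2w^3=8\theta_2^2\alpha^3/\theta_1$.

The relative local period and the boundary cut-off are the functions on $\R^3$ given by
\[
\bd:=\max\{\delta,w^3\},\qquad\tau:=\bd^{2/3},\qquad\zeta:=\min\{1,\delta/w^3\}.
\]
They satisfy
\begin{equation}\label{eq:tau}
|\nabla\tau|\le\bd^{-1/3}\le1/w,\qquad|\nabla\zeta|\le1/\bd.
\end{equation}
Let $\xi_0,\xi_1,\xi_2$ be independent and uniformly distributed on $(0,1)$, and put $s_i(x):=n_i\cdot x/H_i+\xi_i$. For $i\in\{1,2\}$ define
\[
S_i:=\{x:s_i(x)\in A_{\lambda_i}(\tau(x))\},\qquad\psi_i^{out}:=\phi_iH_i\Psi_{\lambda_i}(s_i,\tau),\qquad\varrho_i:=H_i\bd^{1/3}r_{\lambda_i}(s_i,\tau).
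\]
For fixed $x$, only finitely many values of $\xi_i$ place $s_i(x)$ at a kink of the profile. Hence Lemma \ref{lem:profile} gives, for almost every $(x,\xi)$,
\begin{equation}\label{eq:out}
0\le\psi_i^{out}\le\alpha\tau,\qquad\big|\nabla\psi_i^{out}-(\phi_i\one_{S_i}-\theta_i)n_i\big|\le\alpha\bd^{-1/3}.
\end{equation}
The function $\varrho_i$ serves as a distance to $\p S_i$, and $\one_{S_i}$ is locally constant on $\{\varrho_i>0\}$. Lemma \ref{lem:profile}, \eqref{eq:tau} and the fact that $r_{\lambda_i}$ is $1$-Lipschitz give
\begin{equation}\label{eq:rho}
\varrho_i\le\bd,\qquad|\nabla\varrho_i|\le3,\qquad\E\,\one_{S_i}(x)=\lambda_i,\qquad\E\,\varrho_i(x)^{-2/3}\lesssim\big(H_i\bd(x)\big)^{-2/3}.
\end{equation}

\subsection{Second level: twinning inside the bands}
The three twinned regions, and the distances that govern the refinement in them, are
\[
D_1:=S_1\setminus S_2,\quad D_2:=S_2\setminus S_1,\quad D_0:=S_1\cap S_2,\qquad d_1:=\varrho_2,\quad d_2:=\varrho_1,\quad d_0:=\min\{\varrho_1,\varrho_2\}.
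\]
For $t\ge0$ let
\[
q(t):=\min\{1,(\phi\epsilon/t)^{1/3}\},\qquad p(t):=\epsilon/q(t)^2,\qquad z(t):=\min\{1,t/(\phi\epsilon)\}.
\]
Here $p$ is the twin period at distance $t$, and $z$ is a cut-off. Treating $t<\phi\epsilon$ and $t>\phi\epsilon$ separately, one checks that
\begin{equation}\label{eq:pqz}
\phi|p'|\le q,\qquad1-z\le q,\qquad\phi p|z'|\le q,\qquad\phi pz=tq.
\end{equation}
For $i\in\{0,1,2\}$ put $\nu_i:=\min\{1,p(d_i)/H_i\}$. Then $H_i\phi|\nabla\nu_i|\le3q(d_i)\le3$, and $\nu_i$ \emph{does not depend on} $\xi_i$. Define
\begin{align*}
L_i&:=\{s_i\in B_{\lambda_i}(\tau,\nu_i)\},&\psi_i&:=H_i\Xi_{\lambda_i}(s_i,\tau,\nu_i)\qquad(i=1,2),\\
L_0&:=\{s_0\in A_\phi(\nu_0)\},&\psi_0&:=\Psi_\phi(s_0,\nu_0),
\end{align*}
and $\psi_i^{in}:=\one_{D_i}\,z(d_i)\,\psi_i$ for $i\in\{0,1,2\}$.

\begin{lem}\label{lem:inner}
The functions $\psi_i^{in}$ are Lipschitz on $\R^3$. For almost every $(x,\xi)$,
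\[
0\le\psi_i^{in}\le\one_{D_i}\,\bd\,q(d_i),\qquad\big|\nabla\psi_i^{in}-\one_{D_i}(\one_{L_i}-\phi)n_i\big|\lesssim\one_{D_i}\big(w_i\bd^{-1/3}+q(d_i)\big).
\]
Moreover, for every $x$,
\begin{equation}\label{eq:Lambda}
\E\Big[\sum_{i=0}^2\one_{D_i}q(d_i)^2\Big]+\sum_{i=1}^2\lambda_i\,\E\,q(d_i)^2\lesssim\Lambda\,\bd^{-2/3},\qquad\Lambda:=\Big(\frac\epsilon\alpha\Big)^{\frac23}\theta_1^{\frac89}\theta_2^{\frac79}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Continuity.}
Since $\psi_1$ vanishes outside $S_1$, we have $\psi_1^{in}=(1-\one_{S_2})z(\varrho_2)\psi_1$. The factor $(1-\one_{S_2})z(\varrho_2)$ is Lipschitz, because $\one_{S_2}$ is locally constant where $z(\varrho_2)\ne0$. The same reasoning applies to $\psi_2^{in}$, and to $\psi_0^{in}$ with the factor $\one_{D_0}z(d_0)$.

\emph{Step 2: Pointwise bounds.}
We have $0\le\psi_i\le\phi p(d_i)$ and $d_i\le\bd$, so the first bound follows from $\phi pz=tq$. As $\tau$ and $\nu_i$ do not depend on $\xi_i$, the argument for \eqref{eq:out} and Lemmas \ref{lem:profile} and \ref{lem:twoscale} give
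\[
|\nabla\psi_i-(\one_{L_i}-\phi)n_i|\le w_i|\nabla\tau|+H_i\phi|\nabla\nu_i|\le w_i\bd^{-1/3}+3q(d_i)\qquad\text{a.e.\ in }D_i.
\]
By \eqref{eq:pqz}, the cut-off $z(d_i)$ adds an error of at most $C(1-z(d_i))+3\phi p(d_i)|z'(d_i)|\lesssim q(d_i)$. Outside $D_i$ the function $\psi_i^{in}$ vanishes, and so does its gradient almost everywhere.

\emph{Step 3: Averages.}
Since $q(d_0)=\max\{q(d_1),q(d_2)\}$, we have
\[
\sum_{i=0}^2\one_{D_i}q(d_i)^2\le\one_{S_1}q(d_1)^2+\one_{S_2}q(d_2)^2.
\]
For $i\in\{1,2\}$ the random variables $\one_{S_i}(x)$ and $d_i(x)$ are independent. By \eqref{eq:rho}, the left-hand side of \eqref{eq:Lambda} is thus at most a constant times
\[
(\phi\epsilon)^{\frac23}\Big(\lambda_1H_2^{-\frac23}+\lambda_2H_1^{-\frac23}\Big)\bd^{-\frac23}\lesssim\Big(\frac\epsilon\alpha\Big)^{\frac23}\Big(\phi^{-\frac13}\theta_1\theta_2^{\frac23}+\phi^{\frac23}\theta_1^{\frac23}\theta_2\Big)\bd^{-\frac23}.
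\]
By the choice of $\phi$, both terms in the last bracket are comparable to $\theta_1^{8/9}\theta_2^{7/9}$.
\end{proof}

\subsection{The total energy}

\begin{proof}[Proof of Theorem \ref{thm:upper}(ii)]
\emph{Step 1: The competitor.}
Define the phases by
\[
\chi_1:=\one_{D_1\cap L_1}+\one_{D_0\cap L_0},\qquad\chi_2:=\one_{D_2\setminus L_2}+\one_{D_0\setminus L_0},\qquad\chi_3:=1-\chi_1-\chi_2,
\]
and the displacement by
\[
\tilde v:=(\psi_1^{out}+\psi_1^{in})a_1+(\psi_2^{out}-\psi_2^{in})a_2+\psi_0^{in}a_0,\qquad v:=\zeta\tilde v,\qquad u:=Fx-3v.
\]
The function $v$ is Lipschitz and vanishes outside $\Omega$. By \eqref{eq:out} and Lemma \ref{lem:inner}, the leading part of $\nabla\tilde v$ is $\sum_ig_i\,a_i\otimes n_i$, where
\begin{gather*}
g_1=\phi\one_{S_1}-\theta_1+\one_{D_1}(\one_{L_1}-\phi),\qquad g_2=(1-\phi)\one_{S_2}-\theta_2-\one_{D_2}(\one_{L_2}-\phi),\\
g_0=\one_{D_0}(\one_{L_0}-\phi).
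\end{gather*}
We have $g_1+g_0=\chi_1-\theta_1$ and $g_2-g_0=\chi_2-\theta_2$. So, by \eqref{eq:twins}, the symmetric part of $\sum_ig_i\,a_i\otimes n_i$ is exactly $f$ in $\Omega$.

\emph{Step 2: Elastic energy.}
In $\Omega$ we write $\sigma=\zeta(e(\nabla\tilde v)-f)+e(\tilde v\otimes\nabla\zeta)-(1-\zeta)f$. By \eqref{eq:tau}, \eqref{eq:out} and Lemma \ref{lem:inner},
\[
|\sigma|\lesssim\big(\alpha+w_1\one_{S_1}+w_2\one_{S_2}\big)\bd^{-1/3}+\sum_{i=0}^2\one_{D_i}q(d_i)+\one_{\{\delta<w^3\}}|f|.
\]
Since $|f|\lesssim\one_{S_1}+\one_{S_2}+\theta_2$, we have $\E|f|^2\lesssim\theta_2$. Using \eqref{eq:layer}, \eqref{eq:par} and \eqref{eq:Lambda}, we arrive at
\begin{equation}\label{eq:elastic}
\E\int_\Omega|\sigma|^2dx\lesssim(\alpha^2+\Lambda)\int_\Omega\delta^{-2/3}dx+\theta_2w^3\lesssim\alpha^2+\Lambda.
\end{equation}

\emph{Step 3: Surface energy.}
Let $x'=x+te_j$ with $t>0$. The functions $\tau$ and $\nu_i$ are Lipschitz and bounded away from zero, uniformly in $\xi$. Hence their values at $x$ and $x'$ differ by at most a factor $2$ for $t<t_0$, where $t_0>0$ is independent of $x$ and $\xi$. Moreover,
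\[
|s_i(x)-s_i(x')|+\phi|\nu_i(x)-\nu_i(x')|\lesssim t/H_i\quad(i=0,1,2),\qquad\lambda_i|\tau(x)-\tau(x')|\le t/H_i\quad(i=1,2).
\]
The last bound uses \eqref{eq:tau} and $\lambda_iH_i\le w$.

We apply Lemma \ref{lem:shift} in the variable $\xi_i$, with the other two shifts fixed, and denote the conditional probability by $\Prob_i$. The primitive of $\one_{A_\lambda}$ is $\Psi_\lambda+\lambda s$, and that of $\one_{B_\lambda}$ is $\Xi_\lambda+\phi\Psi_\lambda+\phi\lambda s$. So in each case we may take $\kappa\lesssim t/H_i$. With $1/\nu_i\le1+H_i/p(d_i)$ we obtain, for $i\in\{1,2\}$,
\begin{align}
\Prob_i\big(\one_{S_i}(x)\ne\one_{S_i}(x')\big)&\lesssim\frac t{H_i\tau},\label{eq:PS}\\
\Prob_i\big(\one_{L_i}(x)\ne\one_{L_i}(x')\big)&\lesssim t\Big(\frac1{H_i\tau}+\frac{\lambda_i}{p(d_i)}\Big),\notag\\
\Prob_0\big(\one_{L_0}(x)\ne\one_{L_0}(x')\big)&\lesssim t\Big(1+\frac1{p(d_0)}\Big),\notag
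\end{align}
where the right-hand sides are evaluated at $x$.

If $\chi(x)\ne\chi(x')$, then either one of $S_1,S_2,L_1,L_2$ contains exactly one of the two points, or $x\in D_0$ and $L_0$ contains exactly one of them. The set $D_0$ does not depend on $\xi_0$. Using $\epsilon/p=q^2$, $H_2\le H_1\le1$ and \eqref{eq:Lambda}, we infer
\[
\epsilon\,\Prob\big(\chi(x)\ne\chi(x')\big)\lesssim t\Big(\frac\epsilon{H_2}+\Lambda\Big)\bd(x)^{-2/3}.
\]
By lower semicontinuity of the total variation,
\[
|D\chi|(\Omega)\le\sum_{j=1}^3\liminf_{t\downarrow0}\frac1t\int_\Omega|\chi(x+te_j)-\chi(x)|\,dx.
\]
Fatou's lemma and \eqref{eq:layer} therefore give
\begin{equation}\label{eq:surface}
\epsilon\,\E\,|D\chi|(\Omega)\lesssim\frac{\epsilon\theta_2}\alpha+\Lambda.
\end{equation}
By \eqref{eq:UP}, \eqref{eq:elastic} and \eqref{eq:surface}, some choice of $\xi$ yields an admissible pair with the asserted energy.
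\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
We keep only the family $S_2$ of Section \ref{sec:bands}, with the parameters
\[
\phi_2:=1,\qquad\lambda_2:=\theta_2,\qquad H_2:=\alpha/\theta_2\le1,\qquad w:=\alpha.
\]
Set $\chi_1:=0$, $\chi_2:=\one_{S_2}$, $\chi_3:=1-\chi_2$, $v:=\zeta\psi_2^{out}a_2$ and $u:=Fx-3v$. Then
\[
f=(\one_{S_2}-\theta_2)\diag(0,1,-1)-\theta_1\diag(1,0,-1).
\]
The estimates \eqref{eq:tau}, \eqref{eq:out} and \eqref{eq:PS} remain valid, the last because $\lambda_2H_2=w$. The first two give $|\sigma|\lesssim\theta_1+\alpha\bd^{-1/3}+\one_{\{\delta<\alpha^3\}}$, so that $\int_\Omega|\sigma|^2\lesssim\theta_1^2+\alpha^2$ by \eqref{eq:layer}. As in Step 3 above, \eqref{eq:PS} gives $\E|D\chi|(\Omega)\lesssim1/H_2=\theta_2/\alpha$. We conclude by choosing $\xi_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:all}}\label{sec:conclusion}

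\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\theta_2=0$, then $F=e^{(3)}$ and $\mathcal E_\epsilon(F)=0$. So let $\theta_2>0$, and abbreviate
\[
\beta:=\epsilon^{1/2}\theta_1^{2/3}\theta_2^{7/12}.
\]

\emph{Lower bound.}
Let $E$ be the total energy of an admissible pair. Then $E_{el}\le E$ and $E_{surf}\le E/\epsilon$, so Theorem \ref{thm:lower} gives
\[
E\gtrsim\min\{\theta_2^2,(\epsilon\theta_2)^{2/3}\}\qquad\text{and}\qquad E\gtrsim\min\{\theta_1^2,\beta\}.
\]
If $\epsilon\ge\theta_1^4\theta_2^{-1/2}$, then $\beta\le(\epsilon\theta_2)^{2/3}$, and the first bound gives $E\gtrsim\mathfrak s(\epsilon,F)$. Otherwise $(\epsilon\theta_2)^{2/3}\le\beta\le\theta_1^{8/3}\theta_2^{1/3}\le\theta_1^2$, and the second bound does.

\emph{Upper bound.}
Define $\alpha>0$ by $\alpha^2=(\epsilon\theta_2)^{2/3}+\beta$, so that $\mathfrak s(\epsilon,F)=\min\{\theta_2^2,\alpha^2\}$. If $\alpha>\theta_2$, we take $u=Fx$ and $\chi=e^{(3)}$, whose energy is at most $C\theta_2^2$. Otherwise we observe that
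\[
\frac{\epsilon\theta_2}\alpha\le\alpha^2,\qquad\Big(\frac\epsilon\alpha\Big)^{\frac23}\theta_1^{\frac89}\theta_2^{\frac79}=\beta^{\frac43}\alpha^{-\frac23}\le\alpha^2.
\]
We apply Theorem \ref{thm:upper}(i) if $\theta_1<\alpha\le\theta_2$, and Theorem \ref{thm:upper}(ii) if $\alpha\le\theta_1$. In both cases the energy is at most $C\alpha^2$.

The statement on $F=0$ is the case $\theta_1=\theta_2=\theta_3=\frac13$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Let $N:=e(F)-\bar F$ and write $\bar F=\sum_j\theta_je^{(j)}$. For $y\in H^1_0(\Omega;\R^3)$ we have $\int_\Omega e(\nabla y)\,dx=0$, and hence
\[
E_{el}(Fx+y,\chi)=E_{el}(\bar Fx+y,\chi)+|\Omega||N|^2+2\int_\Omega N:(\bar F-\chi)\,dx.
\]
Since $\bar F$ is the projection of $e(F)$ onto $\conv K$, we have $N:(\bar F-e^{(j)})\ge0$ for every $j$. This gives the lower bound. As $\sum_j\theta_j\,N:(\bar F-e^{(j)})=0$, equality holds for every $j$ with $\theta_j>0$. The competitors in the proof of Theorem \ref{thm:main} use only such variants. For them the last integral vanishes, which gives the upper bound.
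\end{proof}

\begin{thebibliography}{CDMZ20}

\bibitem[AFP00]{AFP00} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem[Bha03]{B03} K. Bhattacharya. \emph{Microstructure of Martensite}. Oxford University Press, 2003.

\bibitem[CO09]{CO09} A. Capella and F. Otto. A rigidity result for a perturbation of the geometrically linear three-well problem. \emph{Comm. Pure Appl. Math.} 62 (2009), 1632--1669.

\bibitem[CO12]{CO12} A. Capella and F. Otto. A quantitative rigidity result for the cubic-to-tetragonal phase transition in the geometrically linear theory with interfacial energy. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 273--327.

\bibitem[Con06]{C06} S. Conti. A lower bound for a variational model for pattern formation in shape-memory alloys. \emph{Contin. Mech. Thermodyn.} 17 (2006), 469--476.

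\bibitem[CDMZ20]{CDMZ20} S. Conti, J. Diermeier, D. Melching and B. Zwicknagl. Energy scaling laws for geometrically linear elasticity models for microstructures in shape memory alloys. \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), 115.

\bibitem[CM26]{CM26} S. Conti and O. Misiats. Scaling laws for linear-elastic two-variant martensitic phase transitions in general domains. arXiv:2611.04329, 2026.

\bibitem[CZ16]{CZ16} S. Conti and B. Zwicknagl. Low volume-fraction microstructures in martensites and crystal plasticity. \emph{Math. Models Methods Appl. Sci.} 26 (2016), 1319--1355.

\bibitem[DM95]{DM95} G. Dolzmann and S. M\"uller. The influence of surface energy on stress-free microstructures in shape memory alloys. \emph{Meccanica} 30 (1995), 527--539.

\bibitem[KKO13]{KKO13} H. Kn\"upfer, R. V. Kohn and F. Otto. Nucleation barriers for the cubic-to-tetragonal phase transformation. \emph{Comm. Pure Appl. Math.} 66 (2013), 867--904.

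\bibitem[KM92]{KM92} R. V. Kohn and S. M\"uller. Branching of twins near an austenite--twinned-martensite interface. \emph{Philos. Mag. A} 66 (1992), 697--715.

\bibitem[KM94]{KM94} R. V. Kohn and S. M\"uller. Surface energy and microstructure in coherent phase transitions. \emph{Comm. Pure Appl. Math.} 47 (1994), 405--435.

\bibitem[KW16]{KW16} R. V. Kohn and B. Wirth. Optimal fine-scale structures in compliance minimization for a shear load. \emph{Comm. Pure Appl. Math.} 69 (2016), 1572--1610.

\bibitem[MR25]{MR25} L. Machill and A. R\"uland. The energy scaling behaviour of singular perturbation models of staircase type in linearized elasticity for higher order laminates. arXiv:2511.11102, 2025.

\bibitem[PF25]{PF25} N. Piemontese-Fischer. The energy scaling behavior of a class of incompatible two-well problems. arXiv:2512.12014, 2025.

\bibitem[RT23]{RT23} A. R\"uland and A. Tribuzio. On the energy scaling behaviour of singular perturbation models with prescribed Dirichlet data involving higher order laminates. \emph{ESAIM Control Optim. Calc. Var.} 29 (2023), 68.

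\bibitem[RT24]{RT24} A. R\"uland and A. Tribuzio. On the scaling of the cubic-to-tetragonal phase transformation with displacement boundary conditions. \emph{J. Elasticity} 156 (2024), 837--875. Statements are quoted from arXiv:2306.05740.

\bibitem[Sim21]{S21} T. M. Simon. Rigidity of branching microstructures in shape memory alloys. \emph{Arch. Ration. Mech. Anal.} 241 (2021), 1707--1783.

\bibitem[Zwi14]{Z14} B. Zwicknagl. Microstructures in low-hysteresis shape memory alloys: scaling regimes and optimal needle shapes. \emph{Arch. Ration. Mech. Anal.} 213 (2014), 355--421.

\end{thebibliography}

\end{document}
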